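\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf Long products of $\kappa$ classes\\ in the tautological ring of $\M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ionel and Morita, tautological classes on $\M_g$ of degree above $g/3$ are decomposable. We prove that every tautological class of degree $d\ge g/3+3k\sqrt d$ is a linear combination of products of at least $k$ kappa classes. Hence the first $O(\sqrt g/\ep)$ kappa classes generate an ideal containing all tautological classes of degree at least $(1/3+\ep)g$. In the ring presented by the Faber--Zagier relations, our bound on $k$ is optimal up to a constant factor for $g/3+\sqrt g\log g\le d\le(2/3-\ep)g$.
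\end{abstract}

\bigskip

Fix $g\ge2$, and let $\pi:\mathcal C_g\to\M_g$ be the universal curve over the moduli space of smooth complex curves of genus $g$. The classes $\kappa_a=\pi_*(c_1(\omega_\pi)^{a+1})$ generate the tautological ring $R^*(\M_g)$ inside the rational Chow ring. We write $\m=(\kappa_1,\kappa_2,\dots)$ for its maximal ideal. Thus $\m^k$ is spanned by the monomials in $\kappa_1,\kappa_2,\dots$ with at least $k$ factors.

Mumford \cite{mu} showed that $R^*(\M_g)$ is generated in degrees at most $g-2$, and Looijenga \cite{lo} showed that it vanishes above that degree. Faber \cite{fa} conjectured that $\kappa_1,\dots,\kappa_{[g/3]}$ already generate. This was proved by Morita \cite{mo} in cohomology and by Ionel \cite{io} in the Chow ring. An equivalent statement is
\[
R^d(\M_g)\subset\m^2\qquad\text{for } d>g/3 .
\]
The bound cannot be lowered, since by Harer stability in the form of \cite{bo} there are no relations in degrees $d\le g/3$. Petersen, Tavakol and Yin \cite[\S9]{pty} have extended the generation theorem to twisted coefficients.

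Pandharipande and Pixton \cite{pp}, building on Ionel's analysis, proved a much larger family of relations, which had been conjectured by Faber and Zagier. These are expected to be all the relations. This was verified by Faber for $g\le23$, and for $g=25$ by Pixton \cite{pi} in his disproof of the Gorenstein conjecture. The Faber--Zagier relations are explicit, but it is hard to see from the formula which monomials they eliminate.

We ask how deep in the $\m$-adic filtration the classes of degree above $g/3$ lie. The theorem of Ionel and Morita gives $R^d(\M_g)\subset\m^k$ for $d>(k-1)g/3$. It therefore produces a third factor only above degree $2g/3$, and it never produces a fourth. We show that the threshold is $(1/3+o(1))g$ for \emph{every} $k$, and even for all $k=o(\sqrt g)$. Precisely, Theorem \ref{T.main} states that
\[
R^d(\M_g)\subset\m^k\qquad\text{for } d\ge g/3+3k\sqrt d .
\]
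In degrees $d\ge(1/3+\ep)g$ this gives
\[
R^d(\M_g)\subset\m^{[\ep\sqrt g/3]}
\qquad\text{and}\qquad
R^d(\M_g)\subset(\kappa_1,\dots,\kappa_{\lceil 6\sqrt g/\ep\rceil}).
\]
So the number of $\kappa$ classes needed to generate an ideal containing these degrees drops from $g/3$ to a multiple of $\sqrt g$. If the Faber--Zagier relations are complete, then for small $\ep$ both inclusions are optimal up to constant factors (Theorem \ref{T.sharp}).

Ionel eliminates a single class $\kappa_a$ by proving that one coefficient is positive. To eliminate all monomials with $k$ factors one needs a matrix with about $d^{k-1}$ columns to have full rank. We obtain this in two steps. Hankel determinants give combinations of relations in which all monomials with fewer than $k$ factors cancel. Hermite--Pad\'e approximation then puts the terms with exactly $k$ factors in triangular form.

Section 1 states the resulting relations (Theorem \ref{T.rel}) and derives their consequences. The two steps of their proof are carried out in Sections 2 and 3. The Appendix proves optimality by counting relations.

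\section{Relations and their leading terms}

We use the same letter $\m$ for the ideal $(\kappa_1,\kappa_2,\dots)$ in the polynomial ring $\Q[\kappa]=\Q[\kappa_1,\kappa_2,\dots]$ and in its quotients. Infinite sums in these rings are understood degree by degree, and $[\ \cdot\ ]_d$ is the part of degree $d$. For a tuple of integers $\mu$, the sum of its entries is $|\mu|$.

\begin{defn}
Define a linear map on power series in $z_1,\dots,z_k$ by
\[
\langle z_1^{a_1}\cdots z_k^{a_k}\rangle=\kappa_{a_1}\cdots\kappa_{a_k}
\quad\text{if all } a_i\ge1,
\]
and by sending all other monomials to zero. For $k=1$ we write $z$ for $z_1$. Put $\Delta=\prod_{i<j}(z_i-z_j)$, and
\[
A(z)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,z^i,\qquad
B(z)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,z^i .
\]
\end{defn}

Let $p_w$ be variables indexed by the positive integers $w\not\equiv2\pmod 3$, and give $p_w$ weight $w$. Set
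\[
\Psi=(1+p_3z+p_6z^2+\cdots)A(z)+(p_1+p_4z+p_7z^2+\cdots)B(z).
\]
Our geometric input is the following theorem.

\begin{theorem}[Faber--Zagier relations, {\cite[Theorem 1]{pp}}]\label{T.FZ}
Let $p^\sigma$ be a monomial of weight $w$, where $w\le3d-g$ and $w\equiv g+d+1\pmod2$. Then the coefficient of $p^\sigma$ in
\begin{equation}\label{FZ}
\Big[(1-p_1)^{2-2g}\exp\big(-\langle\log\Psi\rangle\big)\Big]_d
\end{equation}
vanishes in $R^d(\M_g)$.
\end{theorem}

The factor $(1-p_1)^{2-2g}$ is the contribution of $\kappa_0=2g-2$, which our bracket omits. Let $S_g^*$ be the quotient of $\Q[\kappa]$ by the ideal that these relations generate. It surjects onto $R^*(\M_g)$, and Conjecture 2 of \cite{pp} asserts that the two rings are equal.

Suitable combinations of the relations (\ref{FZ}) have leading terms in which the series $A$ and $B$ no longer appear.

\begin{theorem}\label{T.rel}
Let $k\ge1$ and $N\ge2$ be integers such that
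\begin{equation}\label{cond}
3d-g\ \ge\ \frac{6d}{N}+Nk(3k+4).
\end{equation}
Then for all $\mu_1,\dots,\mu_k\ge2$ with $|\mu|+Nk(k-1)=d$ we have
\begin{equation}\label{lead}
\big\langle\Delta^{2N}z_1^{\mu_1}\cdots z_k^{\mu_k}\big\rangle\in\m^{k+1}
\end{equation}
in $S^*_g$, and therefore in $R^*(\M_g)$.
\end{theorem}

For instance, when $k=2$ the left side of (\ref{lead}) is
$\sum_i(-1)^i\binom{2N}{i}\kappa_{\mu_1+2N-i}\,\kappa_{\mu_2+i}$.
The theorem is proved at the end of Section 3. We first deduce our main result from it.

\begin{theorem}\label{T.main}
Let $g\ge2$ and $k\ge1$. If $d\ge g/3+3k\sqrt d$, then $R^d(\M_g)\subset\m^k$. The same holds for $S_g^d$.
\end{theorem}

\begin{proof}
It suffices to work in $S^*_g$. Fix $N\ge2$. We show by induction on $k\ge0$ that $S_g^d\subset\m^{k+1}$ for every $d\ge0$ satisfying (\ref{cond}). For $k=0$ this is clear, because (\ref{cond}) forces $d>0$.

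Let $k\ge1$. By induction $S_g^d\subset\m^k$, so we need only treat the monomials $\langle z^\nu\rangle$ with $\nu_1,\dots,\nu_k\ge1$ and $|\nu|=d$. Put $h=2N(k-1)+1$.

Suppose first that $\nu_i\le h$ for some $i$. We have
\[
3\nu_i\ \le\ N(6k+1)\ =\ Nk(3k+4)-N(k-1)(3k+1),
\]
so (\ref{cond}) holds with $(d-\nu_i,\,k-1)$ in place of $(d,k)$. By induction,
$\langle z^\nu\rangle\in\kappa_{\nu_i}S_g^{d-\nu_i}\subset\m^{k+1}$.

Suppose next that all $\nu_i>h$. Then $\mu_i=\nu_i-2N(k-i)$ is at least $2$, and $z^\nu$ is the lexicographically largest term of $\Delta^{2N}z^\mu$. Modulo $\m^{k+1}$, relation (\ref{lead}) expresses $\langle z^\nu\rangle$ in terms of the $\langle z^{\nu'}\rangle$ with $\nu'$ lexicographically smaller. There are finitely many $\nu$, so repeating this step leads to the first case. This completes the induction.

Now assume $d\ge g/3+3k\sqrt d$. Then $\sqrt d/k>3$. Take $N=\lceil\sqrt d/k\rceil$, so that $u=Nk/\sqrt d$ lies in $[1,2]$. Then
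\[
\frac{6d}{N}+N(k-1)(3k+1)\ \le\ 3k\sqrt d\,\Big(\frac2u+u\Big)\ \le\ 9k\sqrt d\ \le\ 3d-g .
\]
This is (\ref{cond}) for $k-1$, and so $S_g^d\subset\m^k$.
\end{proof}

\begin{cor}\label{C.ideal}
For every $m\ge1$, the ideal $(\kappa_1,\dots,\kappa_m)$ contains $R^d(\M_g)$ whenever
\[
d\ \ge\ \frac g3+\frac{6g^{3/2}}{m}.
\]
Equivalently, the classes of degree below this bound generate $R^*(\M_g)$ as a module over $\Q[\kappa_1,\dots,\kappa_m]$.
\end{cor}

\begin{proof}
Since $R^d(\M_g)=0$ for $d>g-2$ by \cite{lo}, we may assume that $d\le g$ and $m\le g$. Theorem \ref{T.main} then applies with $k=\lceil g/m\rceil\le2g/m$. A monomial of degree $d$ with at least $k$ factors has a factor of degree at most $d/k\le m$.
\end{proof}

The next result, proved in the Appendix, shows that the Faber--Zagier relations give nothing essentially better.

\begin{theorem}\label{T.sharp}
\begin{enumerate}
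\item[(a)] If $1\le\log_2d\le k\le\sqrt d/40$ and $d\le g/3+k\sqrt d/60$, then
\[
S_g^d\not\subset\m^{k+1}+\big(\kappa_i: i<[d/2k]\big).
\]
\item[(b)] Fix $\ep>0$, and let $k(g,d)$ be the largest $k$ with $S_g^d\subset\m^k$. For large $g$ and
$g/3+\sqrt g\log g\le d\le(2/3-\ep)g$,
\[
k(g,d)\ \asymp\ \frac{d-g/3}{\sqrt g},
\]
with implied constants depending only on $\ep$.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem \ref{T.main} and Corollary \ref{C.ideal} are unconditional. Theorem \ref{T.sharp} concerns $S_g^*$, and it carries over to $R^d(\M_g)$ in any degree where the Faber--Zagier relations are complete. We do not prove completeness. We also do not determine the best error term for a fixed $k\ge3$, or the size of $k(g,d)$ near and above $d=2g/3$.
\end{rem}

\begin{rem}
For $k=2$ the theorem of Ionel and Morita needs no error term. For $k=3$ an unbounded one is needed, unconditionally. Let $\Gamma_{h,1}$ be the mapping class group of genus $h$ with one boundary circle, and put $b(h,n)=\dim H_n(\Gamma_{h,1},\Gamma_{h-1,1};\Q)$. By \cite[Theorems A and B]{gkrw}, we have $b(h,n)=0$ for $n\le(2h-1)/3$, and $b(h,n)\le b(h-3,n-2)$ for $n\le(3h-1)/4$. The $\kappa$ classes are stably independent, so there are at most $\sum_{g<h\le3d}b(h,2d)$ independent relations of degree $d$ on $\M_g$. This sum stays bounded when $3d-g$ is fixed and $g\to\infty$. On the other hand, there are $[d/2]+1$ monomials of degree $d$ with at most two factors. Hence $R^d(\M_g)\not\subset\m^3$ for fixed $3d-g$ and large $g$.
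\end{rem}

\section{Generating functions and Hankel determinants}

This section produces relations in which every monomial has at least $k$ factors. They involve the series
\[
C=B/A=-1+144z+51840z^2+\cdots\qquad\text{and}\qquad Y=zC .
\]

\begin{prop}\label{P.rel}
Let $\alpha_1,\dots,\alpha_k\ge0$ and $1\le n_1,\dots,n_k\le N$. Assume that
\begin{equation}\label{weight}
4|n|+3|\alpha|+3Nk(k-1)\le3d-g
\qquad\text{and}\qquad
|\alpha|\equiv g+d+1\pmod2 .
\end{equation}
Then in $S_g^*$
\begin{equation}\label{prel}
\Big[\Big\langle\Delta^{2N}\prod_{i=1}^kz_i^{\alpha_i}Y(z_i)^{n_i}\Big\rangle\Big]_d\in\m^{k+1}.
\end{equation}
\end{prop}

We need some notation for the proof. Let $x(z)=\sum_{a\ge0}x_az^a$ have variable coefficients, and write $\partial_a=\partial/\partial x_a$. For a power series $f(z)$ define
\[
E_f=\exp\big(-\langle\log(1+x(z)f(z))\rangle\big)
=\sum_{j\ge0}\frac{(-1)^j}{j!}\Big\langle\prod_{i=1}^j\log\big(1+x(z_i)f(z_i)\big)\Big\rangle .
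\]
The $j$th product depends on $x$ only through the values $\xi_i=x(z_i)$. On such a function, $\partial_a$ acts as $\sum_iz_i^a\eta_i$, where $\eta_i=\partial/\partial\xi_i$. We therefore introduce the ring homomorphisms
\[
\phi_j:\Q[\partial_0,\partial_1,\dots]\to\Q[z_1,\dots,z_j,\eta_1,\dots,\eta_j],
\qquad \partial_a\mapsto\sum_{i=1}^jz_i^a\eta_i .
\]
For any $D\in\Q[\partial_0,\partial_1,\dots]$, the chain rule gives
\begin{equation}\label{chain}
DE_f\big|_{x=0}=\sum_{j\ge0}\frac{(-1)^j}{j!}
\Big\langle\phi_j(D)\prod_{i=1}^j\log\big(1+\xi_if(z_i)\big)\Big|_{\xi=0}\Big\rangle .
\end{equation}
The $j$th summand consists of monomials with exactly $j$ factors. For $j<k$, the polynomial $\phi_j(D)$ is obtained from $\phi_k(D)$ by setting $\eta_{j+1}=\dots=\eta_k=0$.

The next lemma is a form of the classical Prony--Sylvester method for recovering $k$ weighted points from their moments.

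\begin{lemma}\label{L.image}
Let $Q\in\Q[z_1,\dots,z_k,\eta_1,\dots,\eta_k]$ be invariant under permutations of the pairs $(z_i,\eta_i)$. Suppose that in every monomial of $Q$, the exponent of each $\eta_i$ lies between $1$ and $N$. Then $\Delta^{2N}Q$ is in the image of $\phi_k$.
\end{lemma}

\begin{proof}
Put $s_a=\phi_k(\partial_a)$. For $a_1,\dots,a_k\ge0$, matrix multiplication shows that
\[
\det(s_{a_r+c-1})_{1\le r,c\le k}=\eta_1\cdots\eta_k\,\det(z_i^{a_r})\,\det(z_i^{c-1}).
\]
The determinants $\det(z_i^{a_r})$ span the alternating polynomials, and $\det(z_i^{c-1})=\pm\Delta$. Hence the image of $\phi_k$ contains $\eta_1\cdots\eta_k\Delta^2F$ for every symmetric polynomial $F(z_1,\dots,z_k)$.

Next let $\delta_i=\prod_{j\ne i}(z_i-z_j)$. If $\prod_{j\ne i}(T-z_j)=\sum_ac_aT^a$, then $\sum_ac_as_a=\delta_i\eta_i$. Since $\delta_1\cdots\delta_k=\pm\Delta^2$, the polynomial
\[
Q'=\Delta^{2N-2}Q/(\eta_1\cdots\eta_k)
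\]
is a polynomial in the $z_i$ and the $\delta_i\eta_i$. It can therefore be written as $\sum_\beta F_\beta(z)s^\beta$, where $s^\beta$ runs over monomials in the $s_a$. Both $Q'$ and the $s_a$ are invariant under permutations, so by averaging we may take each $F_\beta$ symmetric. Then
\[
\Delta^{2N}Q=\sum_\beta(\eta_1\cdots\eta_k\Delta^2F_\beta)\,s^\beta
\]
lies in the image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.rel}]
In $\Psi$, set $p_{3a+4}=x_a$ for $a\ge0$, and set the other $p_w$ equal to zero. Then $\Psi=A\cdot(1+xY)$, and (\ref{FZ}) becomes $[\rho E_Y]_d$, where
\[
\rho=\exp(-\langle\log A\rangle)\equiv1\pmod\m .
\]

Let $Q$ be the sum of the $k!$ images of $z^\alpha\eta^n$ under permutations. By Lemma \ref{L.image} there is a $D$ with $\phi_k(D)=\Delta^{2N}Q$. The polynomial $\phi_k(\partial_a)$ is homogeneous of degree $1$ in $\eta$ and of degree $a$ in $z$. We may therefore assume that each monomial of $D$ has $|n|$ factors, with indices adding up to $|\alpha|+Nk(k-1)$. The corresponding monomial in the $p_w$ has weight
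\[
4|n|+3|\alpha|+3Nk(k-1),
\]
which has the parity of $|\alpha|$. By (\ref{weight}), the class $[\rho\cdot DE_Y|_{x=0}]_d$ is a combination of Faber--Zagier relations, so it vanishes in $S_g^*$.

Since $\eta_1\cdots\eta_k$ divides $\phi_k(D)$, the summands of (\ref{chain}) with $j<k$ are zero. Those with $j>k$ lie in $\m^{k+1}$. Finally,
\[
\eta_i^{n_i}\log(1+\xi_iY(z_i))\big|_{\xi_i=0}=(-1)^{n_i-1}(n_i-1)!\,Y(z_i)^{n_i},
\]
and the bracket is symmetric in the $z_i$. So the degree $d$ part of the summand $j=k$ is a nonzero multiple of the left side of (\ref{prel}). Multiplication by $\rho$ does not change it modulo $\m^{k+1}$.
\end{proof}

\section{Properties of the series $Y$}

To pass from Proposition \ref{P.rel} to Theorem \ref{T.rel}, we must approximate a high power of $z$ by a polynomial of low degree in $z$ and $Y$. Because of the parity condition, we also have to control the same polynomial at $Y(-z)$. Write
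\[
Y_+=Y(z)=-z+144z^2+\cdots,\qquad Y_-=Y(-z)=z+144z^2+\cdots .
\]
The following Riccati equation is well known. In another normalization it is the recursion for Ionel's numbers $q_{k,k}$ in \cite{io}.

\begin{lemma}\label{L.ode}
Both series $Y_\pm$ satisfy
\begin{equation}\label{ode}
864z^3Y'=z^2+1152z^2Y-Y^2,
\end{equation}
and neither is algebraic over $\Q(z)$.
\end{lemma}

\begin{proof}
The coefficients $a_i$ of $A$ satisfy $(i+1)a_{i+1}=12(6i+1)(6i+5)a_i$. Comparing coefficients gives
\[
A+B=144z(6zA'+A)=144z(6zB'-B).
\]
It follows that $864z^2C'=1-C^2+288zC$, which is (\ref{ode}) for $Y=zC$. Equation (\ref{ode}) is unchanged by $z\mapsto-z$, so $Y_-$ satisfies it too.

Write $C=-1+\sum_{i\ge1}c_iz^i$. Then $c_1=144$ and
\[
2c_{i+1}=(864i-288)c_i+\sum_{j=1}^ic_jc_{i+1-j}\qquad(i\ge1).
\]
Thus $c_{i+1}\ge288\,i\,c_i>0$, and the series $Y_\pm$ have radius of convergence zero. An algebraic power series has positive radius of convergence.
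\end{proof}

Fix $N\ge2$. Let $V$ be the $N$-dimensional $\Q(z)$-vector space of polynomials in $y$ of degree less than $N$. The operator
\[
\nabla P=864z^3\,\frac{\partial P}{\partial z}+(z^2+1152z^2y-y^2)\,\frac{\partial P}{\partial y}+(N-1)\,yP
\]
maps $V$ to itself, because the terms in $y^N$ cancel. It satisfies $\nabla(fP)=864z^3f'P+f\nabla P$ for $f\in\Q(z)$. By (\ref{ode}),
\begin{equation}\label{along}
(\nabla P)(z,Y_\pm)=\Big(864z^3\frac{d}{dz}+(N-1)Y_\pm\Big)P(z,Y_\pm).
\end{equation}
Up to a twist and a change of variable, $\nabla$ is a symmetric power of the Airy connection. Such powers are known to be irreducible; see \cite[Lemma 6.6]{sy}. We give a direct proof of the statement that we need.

\begin{lemma}\label{L.irr}
The only $\nabla$-stable $\Q(z)$-subspaces of $V$ are $0$ and $V$.
\end{lemma}

\begin{proof}
Let $K=\Q((z))$. The polynomials $f_i=(y-Y_+)^i(y-Y_-)^{N-1-i}$, for $0\le i<N$, form a basis of $V\otimes K$. From (\ref{ode}) one computes $\nabla f_i=\theta_if_i$, where
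\[
\theta_i=1152(N-1)z^2-iY_+-(N-1-i)Y_-=(2i-N+1)z+O(z^2).
\]

Let $W$ be a stable subspace of dimension $s$, with $0<s<N$. Take a basis of $W\otimes K$ in reduced echelon form with respect to the $f_i$, and let $I$ be the set of pivots. For a basis vector $w=f_i+\sum_{j\notin I}c_jf_j$, the vector
\[
\nabla w-\theta_iw=\sum_{j\notin I}\big(864z^3c_j'+(\theta_j-\theta_i)c_j\big)f_j
\]
lies in $W\otimes K$ and has all pivot coordinates zero. Hence it is zero. If $c_j\ne0$, then $(\theta_j-\theta_i)c_j$ has order $\ord c_j+1$, while $z^3c_j'$ has larger order. So every $c_j$ vanishes, and $W\otimes K$ is spanned by the $f_i$ with $i\in I$.

Write $f_i=(y-Y_-)^{N-1}v^i$, where $v=(y-Y_+)/(y-Y_-)$. We have $\partial v/\partial y=(Y_+-Y_-)/(y-Y_-)^2$. The Wronskian in $y$ of the $f_i$ with $i\in I$ is therefore a nonzero element of $K$ times
\[
(y-Y_+)^a(y-Y_-)^b,\qquad\text{where}\quad a+b=s(N-1)-s(s-1)=s(N-s)>0 .
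\]
The Wronskian of a basis of $W$ is a nonzero multiple of this polynomial, and it has coefficients in $\Q(z)$. Thus $Y_+$ or $Y_-$ is algebraic, contrary to Lemma \ref{L.ode}.
\end{proof}

We can now construct the approximations. The argument is the one behind Shidlovskii's lemma \cite{sh}: a large gap between the degrees of a reduced basis would produce a stable subspace.

\begin{prop}\label{P.pade}
For all integers $\mu,N\ge2$ there is a polynomial $P_\mu\in y\,\Q[z,y]$ with
\[
\deg_yP_\mu\le N,\qquad\deg_zP_\mu\le\frac{2\mu}{N}+N,
\]
such that
\[
P_\mu(z,Y(z))=z^\mu+O(z^{\mu+1}),\qquad P_\mu(-z,Y(z))=O(z^{\mu+1}).
\]
\end{prop}

\begin{proof}
Let $\Lambda_0=V\cap\Q[z,y]$, a free $\Q[z]$-module of rank $N$, and let
\[
\Lambda=\{P\in\Lambda_0:\ \ord P(z,Y_+)\ge\mu-1,\ \ \ord P(z,Y_-)\ge\mu\}.
\]
This is a submodule of codimension at most $2\mu-1$ over $\Q$, so it is also free of rank $N$. By (\ref{along}) it is stable under $\nabla$. Note that $\nabla$ raises the degree in $z$ by at most $2$.

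Choose a basis $G_1,\dots,G_N$ of $\Lambda$ whose degrees $\lambda_1\le\dots\le\lambda_N$ in $z$ have the least possible sum. The coefficients of $z^{\lambda_i}$ in $G_i$ are linearly independent polynomials in $y$, since a dependence would allow us to lower one of the degrees. This has two consequences. First, $\sum\lambda_i$ is the degree of the determinant of the basis, which is the codimension of $\Lambda$. So $\sum\lambda_i\le2\mu-1$. Second, an element of $\Lambda$ of degree at most $r$ in $z$ is a combination of those $G_i$ with $\lambda_i\le r$.

If $\lambda_{i+1}>\lambda_i+2$ for some $i$, the second consequence shows that the $\Q(z)$-span of $G_1,\dots,G_i$ is stable under $\nabla$. Lemma \ref{L.irr} excludes this. Therefore $\lambda_i\ge\lambda_N-2(N-i)$ for all $i$. Summing over $i$ gives
\[
\lambda_N\le\frac{2\mu-1}{N}+N-1 .
\]

The polynomial $z^{\mu-2}(y-z)$ belongs to $\Lambda$, and its value at $y=Y_+$ has order exactly $\mu-1$. Hence some $G_i(z,Y_+)$ has order exactly $\mu-1$. Let $P_\mu$ be the scalar multiple of $yG_i$ for which $P_\mu(z,Y_+)=z^\mu+O(z^{\mu+1})$. Then $P_\mu(z,Y_-)=O(z^{\mu+1})$, and replacing $z$ by $-z$ gives the last assertion.
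\end{proof}

\begin{proof}[Proof of Theorem \ref{T.rel}]
Consider the polynomial
\[
F=\prod_{i=1}^kP_{\mu_i}(z_i,y_i)+(-1)^{g+d+1}\prod_{i=1}^kP_{\mu_i}(-z_i,y_i).
\]
Each monomial $z^\alpha y^n$ of $F$ has $|\alpha|\equiv g+d+1\pmod2$. It also has $1\le n_i\le N$ and $|\alpha|\le2d/N+kN$. Thus
\[
4|n|+3|\alpha|+3Nk(k-1)\ \le\ \frac{6d}{N}+Nk(3k+4)\ \le\ 3d-g .
\]
Applying Proposition \ref{P.rel} to each monomial, we find
\[
\big[\big\langle\Delta^{2N}F|_{y_i=Y(z_i)}\big\rangle\big]_d\in\m^{k+1}.
\]
By Proposition \ref{P.pade}, the series $F|_{y_i=Y(z_i)}$ equals $z_1^{\mu_1}\cdots z_k^{\mu_k}$ plus terms of total degree greater than $|\mu|$. Since $\Delta^{2N}$ is homogeneous of degree $d-|\mu|$, those terms do not contribute in degree $d$. What remains is (\ref{lead}).
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Theorem \ref{T.sharp} by comparing the number of relations with the number of monomials. Put $\ell=3d-g$.

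Write $\Psi=aA+bB$, and define new variables by $\log a=\sum_{i\ge1}u_iz^i$ and $b/a=\sum_{j\ge0}x_jz^j$. Then $u_i$ and $x_j$ are homogeneous polynomials in the $p_w$, of weights $3i$ and $3j+1$. In this Appendix, $\partial_j$ accordingly has weight $3j+1$. The series (\ref{FZ}) becomes
\[
\Big[(1-x_0)^{2-2g}\exp\Big(-\sum_iu_i\kappa_i\Big)\,\rho\,E_C\Big]_d .
\]
So each Faber--Zagier relation of degree $d$ is a linear combination of the polynomials
\begin{equation}\label{span}
\big[\kappa_\nu\,\rho\cdot DE_C|_{x=0}\big]_d,\qquad 3|\nu|+\operatorname{wt}D\le\ell,
\end{equation}
where $\kappa_\nu=\kappa_{\nu_1}\cdots\kappa_{\nu_r}$ and $D$ is a monomial in the $\partial_j$. Multiplication by $\kappa_i$ raises both sides of the inequality by $3i$. Hence the span of the polynomials (\ref{span}) contains the whole Faber--Zagier ideal in degree $d$.

\begin{proof}[Proof of Theorem \ref{T.sharp}(a)]
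We work in $\Q[\kappa]/\m^{k+1}$, so we may assume $r\le k$. By (\ref{chain}), the polynomial (\ref{span}) then depends on $D$ only through $\phi_h(D)$, where $h=k-r$.

We use the leading terms of Hankel minors, as in \cite{co}. For $0\le a_0<\dots<a_h$, the determinant $\det(\partial_{a_i+c})_{0\le i,c\le h}$ lies in the kernel of $\phi_h$, because the image matrix has rank at most $h$. All its terms have the same weight. By the rearrangement inequality, the sum of the squares of the indices is strictly largest for the diagonal term. The diagonal terms are exactly the products $\partial_{j_0}\cdots\partial_{j_h}$ with $j_{i+1}\ge j_i+2$. By induction on the sum of the squares of the indices, we need only those $D$ which are divisible by no such product.

Given such a $D$, let $j_1$ be its least index, let $j_2$ be its least index that is at least $j_1+2$, and so on. This process stops after $s\le h$ steps. Therefore
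\[
D=\prod_{i=1}^s\partial_{j_i}^{m_i}\,\partial_{j_i+1}^{m_i'},\qquad m_i\ge1,\quad m_i'\ge0,\quad r+s\le k .
\]

Let $\mathcal N$ be the number of remaining pairs $(\nu,D)$. Put $L=k\sqrt d/20$. The hypotheses say that $L\ge\ell$ and $L\ge2k^2$. For any $0<q,t<1$,
\[
\mathcal N\ \le\ q^{-L}\,t^{-k}\prod_{j\ge0}\Big(1+\frac{tq^{3j+1}}{(1-q^{3j+1})^2}\Big)\prod_{i\ge1}\frac1{1-tq^{3i}} .
\]
Take $\tau=k/L$, $q=e^{-\tau}$ and $t=k^2\tau^2=400k^2/d\le1/4$. Since $q^w/(1-q^w)^2\le(\tau w)^{-2}$, the first product is at most $\prod_{w\ge1}(1+k^2/w^2)\le e^{\pi k}$. The second is at most $\exp(2t/(3\tau))\le e^{k/3}$. As $e^{\pi+4/3}<100$, we obtain
\[
\mathcal N\ \le\ \Big(\frac{e^{\pi+4/3}\,d}{400k^2}\Big)^k\ <\ \Big(\frac{d}{4k^2}\Big)^k .
\]

On the other hand, consider the monomials of degree $d$ with exactly $k$ factors, each of degree at least $[d/2k]$. Their number is at least
\[
\frac{(d/2)^{k-1}}{k!\,(k-1)!}\ \ge\ \frac2d\Big(\frac{d}{2k^2}\Big)^k\ \ge\ \Big(\frac{d}{4k^2}\Big)^k,
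\]
because $d\le2^k$. In $\Q[\kappa]$ they are linearly independent modulo the monomial ideal $\m^{k+1}+(\kappa_i:i<[d/2k])$. So $\mathcal N$ relations cannot eliminate them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.sharp}(b)]
Put $X=(d-g/3)/\sqrt d$. Then $X\ge\log g$ and $X\asymp(d-g/3)/\sqrt g$. Theorem \ref{T.main} gives $k(g,d)\ge[X/3]$. If $\lceil60X\rceil\le\sqrt d/40$, part (a) gives $k(g,d)\le\lceil60X\rceil$. Otherwise $X$ is at least a constant multiple of $\sqrt d$. It thus suffices to find $K=K(\ep)$ such that $k(g,d)\le K\sqrt d$.

The polynomials (\ref{span}) are indexed by the partitions of size at most $\ell$ with no part congruent to $2$ modulo $3$. For every $\tau>0$ their number is at most
\[
e^{\tau\ell}\prod_{w\not\equiv2}(1-e^{-\tau w})^{-1},
\]
and the logarithm of the product is asymptotic to $\pi^2/(9\tau)$ as $\tau\to0$. Since $d\le(2/3-\ep)g$, we have $\ell\le\frac32(1-\ep)d$. Optimizing $\tau$, we find that the number of independent relations of degree $d$ is at most
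\begin{equation}\label{few}
\exp\Big(\big(\pi\sqrt{2(1-\ep)/3}+o(1)\big)\sqrt d\,\Big).
\end{equation}

By transposition, the number of monomials of degree $d$ with at most $K\sqrt d$ factors equals the number of partitions of $d$ with all parts at most $K\sqrt d$. Any partition of $d$ becomes one of these after its larger parts are broken into ones. There are at most $r=[\sqrt d/K]$ such larger parts. The number of partitions of size at most $d$ with at most $r$ parts is at most $(d+r^2)^r/(r!)^2$, as one sees by adding $r,r-1,\dots,1$ to the parts to make them distinct. For fixed $K\ge2$ and large $d$, this is $\exp(O(K^{-1}\log K)\sqrt d)$. By the Hardy--Ramanujan formula for the number of all partitions, our monomials therefore number at least
\[
\exp\Big(\big(\pi\sqrt{2/3}-O(K^{-1}\log K)-o(1)\big)\sqrt d\,\Big).
\]
If $K$ is large in terms of $\ep$, this exceeds (\ref{few}) for all large $g$. Hence $k(g,d)\le K\sqrt d$.
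\end{proof}

\begin{thebibliography}{GKRW}

\bibitem[B]{bo} S. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. 270 (2012), 297--329.

\bibitem[C]{co} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. 138 (1998), 263--292.

\bibitem[F]{fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

\bibitem[GKRW]{gkrw} S. Galatius, A. Kupers, O. Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES 130 (2019), 1--61.

\bibitem[I]{io} E.-N. Ionel, \emph{Relations in the tautological ring of $\M_g$}, Duke Math. J. 129 (2005), 157--186; arXiv:math/0312100.

\bibitem[L]{lo} E. Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. 121 (1995), 411--419.

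\bibitem[Mo]{mo} S. Morita, \emph{Generators for the tautological algebra of the moduli space of curves}, Topology 42 (2003), 787--819.

\bibitem[Mu]{mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[PP]{pp} R. Pandharipande, A. Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, Pure Appl. Math. Q. 17 (2021), 717--771; arXiv:1301.4561.

\bibitem[PTY]{pty} D. Petersen, M. Tavakol, Q. Yin, \emph{Tautological classes with twisted coefficients}, arXiv:1705.08875.

\bibitem[P]{pi} A. Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[SY]{sy} C. Sabbah, J.-D. Yu, \emph{Hodge properties of Airy moments}, arXiv:2112.13405.

\bibitem[S]{sh} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter, Berlin, 1989.

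\end{thebibliography}
\end{document}
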